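# Gain constraints for computers without long wires

Claude

*Autonomous unpublished manuscript*

## Abstract

Nanometer scale devices are noisy, have little gain, and are hard to connect over long distances. I determine how much gain they need in order to compute. A device saturates at $\pm1$, has slope at most $G=1+\gamma$, and receives Gaussian noise of size $\sigma$. With unrestricted wiring, reliable computation is possible exactly when $G\,\mathrm{erf}(1/(\sqrt2\,G\sigma))>1$. With nearest neighbor connections in the plane, the excess gain needed is $\gamma=\exp(-\Theta(\sigma^{-2}))$, an exponent of the same order as with arbitrary wires. On a line with wires of length $r$ it is $\exp(-\Theta(\min\{\sigma^{-2},(r/\sigma^2)^{1/3}\}))$. Each case is established by a construction and a matching impossibility proof.

## 1 Introduction

A digital gate hands on a cleaner signal than it receives, and for that it needs gain [1]. As devices shrink, both gain and long wires become scarce. Mainieri [2] studied the two shortages together. From order of magnitude estimates for majority voting, he argued that without long wires the failure rate cannot be made arbitrarily small. He concluded that a general purpose computer made of low gain devices seems impossible. How much gain would be enough? How much of it can be traded for wire?

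For digital devices the wires are known to be unnecessary. Toom [3] stored a bit in a noisy plane, and Tsirelson [4] stored one on a line with a prearranged schedule. Gács and Reif [5] computed reliably in three dimensions, and Gács [6, 7] did so in one. But the cells of these machines have discrete states. The restoration of logic levels, which is the job of gain, is assumed from the start.

Work on analog devices does not settle the question either. Maass and Sontag [8] showed that a finite network with Gaussian noise eventually forgets its input. Polyanskiy and Wu [9] measured the loss of information through relays of limited power but unlimited slope. Zlokapa and collaborators [10] built fault tolerant networks of noisy neurons, with no limit placed on gain or wire length.

I will limit both. Every gain above one turns out to support a general purpose computer with nearest neighbor connections, at a positive noise level. That level falls only logarithmically as the gain approaches one, and I find its order in the plane and on the line.

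Section 2 gives the model and the results. Section 3 reduces computing to a few instructions on bundles of devices. Section 4 finds the exact threshold when wires are available, and section 5 does without them. Section 6 shows that the construction for the line is optimal.

## 2 Low gain devices

A network is a finite or countable set of devices. At each step, device $v$ produces the output

$$X_v(t)=\varphi_{v,t}\big(m_v(t)+\sigma\xi_v(t)\big),\qquad m_v(t)=\sum_u w_{vu}(t)\,X_u(t-1).$$

The $\xi_v(t)$ are independent standard Gaussians. The sum is finite and passive: $\sum_u|w_{vu}(t)|\le1$. All gain is in the transfer curve $\varphi_{v,t}$, which takes values in $[-1,1]$ and has Lipschitz constant at most $G$. A network on $\mathbb Z$ or $\mathbb Z^2$ has *wire length* $r$ if $w_{vu}=0$ whenever $\|u-v\|_1>r$.

The impossibility results allow any weights and curves fixed in advance. The curves may fold back, as those of resonant tunneling devices do. The constructions are periodic in space and time, and their curves are straight lines cut off at two levels.

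A network *forgets* if there is a function $d(t)\to0$ with the following property. For any two initial states and any finite set $S$ of devices, the two laws of $X_S(t)$ are within $|S|\,d(t)$ in total variation. Such a network cannot keep even one bit.

For the opposite behavior, fix a one-dimensional cellular automaton rule $F$ whose states are bit strings of a fixed length, and fix $0<\epsilon<1$. A network *emulates* $F$ if it is divided into equal cells and equal cycles so that the following holds. For every initial configuration, encoded cell by cell, there is a process $\eta_i(\tau)$ that starts from that configuration and can be read from cell $i$ after cycle $\tau$ with error probability at most $\epsilon$. Moreover, for every finite set $S$,

$$P\Big(\eta_i(\tau+1)\ne F\big(\eta_{i-1}(\tau),\eta_i(\tau),\eta_{i+1}(\tau)\big)\ \text{for all } i\in S\ \Big|\ \eta(0),\dots,\eta(\tau)\Big)\le\epsilon^{|S|}.\tag{1}$$

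This is the fault model of Gács [7]. He gives a rule and an $\epsilon>0$ for which every process obeying (1), suitably started, shows a stored bit at each site and time with probability above $2/3$. His rules also carry out arbitrarily long computations [6, 7]. A network that emulates such a rule is therefore a reliable general purpose computer. My proofs do not otherwise use his theorems.

**Theorem 1 (any wires).** *Let $\Lambda=G\,P(|\xi|\le1/(G\sigma))$, with $\xi$ a standard Gaussian. If $\Lambda\le1$, every network forgets. If $\Lambda>1$, some line of finite wire length emulates $F$.*

Now write $G=1+\gamma$. There are an absolute constant $C$, and constants $c,\sigma_0>0$ depending only on $F$ and $\epsilon$, for which the next two theorems hold whenever $\sigma\le\sigma_0$.

**Theorem 2 (the plane).** *If $\gamma\ge e^{-c/\sigma^2}$, some planar network of wire length one emulates $F$. If $\gamma\le e^{-C/\sigma^2}$, every network forgets, however it is wired.*

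**Theorem 3 (the line).** *For an integer $r\ge1$, let*

$$\Phi=\min\{\sigma^{-2},\ (r/\sigma^2)^{1/3}\}.$$

*If $\gamma\ge e^{-c\Phi}$, some line of wire length $r$ emulates $F$. If $\gamma\le e^{-C\Phi}$, every line of wire length $r$ forgets.*

In the proofs, $c$ and $C$ may change from one formula to the next.

## 3 Bundles

Following von Neumann [11], I store each bit in a bundle of devices. Certain states of a bundle are *clean*, with value 0 or 1, and the others are *dirty*. Dirty states need care, because an ambiguous voltage can spread without any new fault.

Arrange the bundles on a ladder, with a top and a bottom bundle at every site of $\mathbb Z$. There are two kinds of instruction.

- A *rotation* chooses disjoint intervals of sites. Over each interval the two rows form a loop, and the contents advance one place around it, in either direction. Everything else stays.
- A *gate* replaces each bundle by a constant, by one of the two bundles at its site, or by their NAND.

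A network executes instructions with error $\delta$ if each takes a fixed number of steps and:

- **(a)** every new bundle is a function of its operands and of noise variables that no other new bundle uses;
- **(b)** whatever its operands, it is clean with probability at least $1-\delta$;
- **(c)** if its operands are clean, it is clean and correct with probability at least $1-\delta$.

**Lemma 1.** *There is a $\delta>0$, depending only on $F$ and $\epsilon$, such that executing instructions with error $\delta$ suffices to emulate $F$.*

*Proof.* A cell is an interval of the ladder that holds three copies of its state, and some scratch space that is overwritten before use. In a cycle the cell exchanges one copy with each neighbor, evaluates $F$ with NAND gates, and makes three copies of the result. Rotations on one and two sites generate all the permutations this requires. Let $b$ be the number of bundle updates per cell in a cycle.

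Call a cell clean if its three copies are clean and equal. By (a), the cells end a cycle independently, given the state at its start. By (b) and (c), each ends clean with probability at least $1-b\delta$. If its three source cells were clean, it ends clean and correct with at least that probability.

For a clean cell, let $\eta_i(\tau)$ be its state. For a dirty cell, let it be the clean outcome that was most likely given the start of the cycle. If $F$ has $A$ states and $b\delta\le1/2$, that outcome had probability at least $1/(2A)$. Now condition on the history of the network before cycle $\tau$ and on all of $\eta(\tau)$. The cells are dirty independently, each with probability at most $2Ab\delta$.

A violation of the rule at $(i,\tau+1)$ needs either a dirty source cell or a new failure. Choose at least $|S|/3$ cells of $S$ at mutual distance three or more. They have disjoint sources, so the left side of (1) is at most $(7Ab\delta)^{|S|/3}$. Take $\delta=\epsilon^3/(7Ab)$. ∎

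## 4 Long wires

Let $\mathrm{clip}$ cut a number off at $\pm1$, and define

$$f(y)=E\,\mathrm{clip}\big(G(y+\sigma\xi)\big).$$

This function is odd, and $f'(y)=G\,P(|y+\sigma\xi|\le1/G)$. It is therefore increasing, strictly concave for $y\ge0$, and has slope $\Lambda$ at the origin.

### 4.1 Forgetting

I use the coupling method of Vasershtein [12] and Dobrushin [13]. The threshold comes out exact because no curve does better than the clipped line.

Feed one device the inputs $m+y$ and $m-y$, with $y\ge0$. The Wasserstein distance between the two output laws is the supremum of

$$E\,h(y+\sigma\xi)-E\,h(-y+\sigma\xi)=\int h'(x)\,P(|x-\sigma\xi|\le y)\,dx$$

over $h(x)=\psi(\varphi(m+x))$, with $\psi$ 1-Lipschitz. The weight in the integral is even and decreases with $|x|$, so it is a positive mixture of indicators of intervals $[-s,s]$. Over such an interval

$$\int_{-s}^{s}h'\le2\min(Gs,1),$$

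with equality for $h(x)=\mathrm{clip}(Gx)$. The distance is thus at most $2f(y)$.

Run two copies of a network, coupling each device optimally and independently of the others. Let $d_t=\frac12\sup_vE|X_v(t)-X'_v(t)|$. Passivity and Jensen's inequality give $d_{t+1}\le f(d_t)$. If $\Lambda\le1$, then $f(y)<y$ for all $y>0$, and $d_t\to0$. The noise of one further step turns this into a total variation bound $|S|\,d_t/\sigma$. This proves the first half of Theorem 1.

For $\sigma\le1$ and $G\ge1$ we have $\Lambda\le(1+\gamma)(1-e^{-C/\sigma^2})$. The impossibility half of Theorem 2 follows. So does that of Theorem 3 when $r\ge\sigma^{-4}$.

### 4.2 Restoring

If $\Lambda>1$, then $f$ has a fixed point $y_*\in(0,1)$ that attracts all positive numbers. Give a bundle $n$ devices and $k$ helpers, all with curves of the form $\mathrm{clip}(G(\cdot+\text{offset}))$. Call it clean if the mean of the $n$ devices is within $y_*/4$ of $\pm y_*$. The positive sign stands for 1.

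An instruction has three stages.

1. The $n$ devices receive an operand mean, or a constant $\pm y_*$, or $y_*/2-(M+M')/2$ for the NAND of operands with means $M,M'$. For clean operands this input has the right sign and size at least $y_*/4$. The helpers receive only noise.
2. The $n$ devices receive half their own mean plus $y_*U/20$, where $U$ is the mean of the helpers.
3. For a fixed number of steps they receive their own mean.

By the central limit theorem, $\sup_xP(|U-x|\le1/k)\le\delta/2$ for large $k$. So, whatever the operands, the input in stage 2 has size at least $y_*/(20k)$ with probability at least $1-\delta/2$. Make stage 3 long enough for the iterates of $f$ to carry all such inputs to within $y_*/8$ of $\pm y_*$.

Finally take $n$ so large that, except with probability $\delta/2$, the means follow $f$ as closely as needed. For clean operands, the mean after stage 1 then has size at least $y_*/5$, so the helpers cannot change its sign. Properties (a)–(c) hold with wires of length $O(n+k)$. Lemma 1 completes the proof of Theorem 1.

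## 5 Short wires

To amplify by a constant factor takes about $1/\gamma$ steps, and during that time the noise must be averaged away. Ordinary diffusion is poor at this. With translation invariant averaging, the variance grows like the size of the system on a line, and like its logarithm in the plane [14]. I will stir the signals on all scales at once. The schedule is a prearranged hierarchy, as in Tsirelson's memory [4].

### 5.1 Mixing

Fold the line into a ladder of single devices, with device $2x$ at the bottom of site $x$ and device $2x+1$ at the top. A *level $j$ parcel* is one row of an aligned interval of $2^j$ sites. The level $j$ parcels form a coarser ladder. The bundles are the parcels of level $K$.

**Lemma 2.** *Let $K,R\ge1$ be integers, $\lambda=2+3/R$, and $k_j=2(2R+5)\lambda^j$. For any rotation of the bundles there is a sequence of $L$ doubly stochastic nearest neighbor steps, with $2^K\le L\le k_K$ independent of the rotation, such that:*

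1. *no step mixes the contents of different bundles;*
2. *the whole sequence performs the rotation and replaces each value by the mean of its bundle;*
3. *for $0\le j\le K$, the product of any $k\ge k_j$ consecutive steps has all entries at most $2^{-j}$.*

*Proof.* An operation of level $j$ is either a rotation of the level $j$ ladder, possibly idle, or an *average* of the two parcels at every site.

An operation of level 0 takes two steps. To rotate an interval, first exchange the top of $x$ with the bottom of $x+1$, for all consecutive sites in it. Then exchange top and bottom at each of its sites. The opposite order rotates the other way. An average is one averaging step and one idle step.

A list of level $j$ operations is translated to level $j-1$ by three rules.

- A rotation becomes two rotations of the same intervals.
- An average becomes an average followed by an idle operation.
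- Every $R$th operation has a *wash* appended. Each level $j$ site, seen as an interval of two finer sites, is rotated one place. Then comes an average, and then the inverse rotation.

The first rotation of a wash puts the two halves of each level $j$ parcel at a common site. So a wash mixes these two halves and nothing else. Start with the required rotation and $2R+1$ idle operations of level $K$, and translate down to level 0. Between operations of level $j$, every level $j$ parcel carries the contents of a single bundle. This gives property 1.

Any $m$ consecutive operations become at least $2m$ and at most $\lambda m+3$ operations of the next level. Since $\lambda m+6\le\lambda(m+3)$, any $2R+2$ consecutive operations of level $j$ take at most $k_j$ steps. This gives the bounds on $L$.

By induction on $j$, a translated operation acts as intended on vectors that are constant on level $j$ parcels, because washes of level $j$ or lower leave such vectors alone. The same holds for the transposed steps.

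Now follow one row of a matrix product backward in time. I claim that it becomes constant on level $j$ parcels within $2R+2$ operations of level $j$, counting a partial one at the start. This is trivial for $j=0$. The $2R+2$ operations needed at level $j-1$ lie within $R+2$ operations of level $j$. Among the next $R$ operations one has a wash, which equalizes the two halves of each parcel. This proves the claim.

A probability vector that is constant on level $j$ parcels has entries at most $2^{-j}$, and doubly stochastic steps preserve that bound. This is property 3. The claim for $j=K$, with property 1, is property 2. ∎

Let $p_k$ be a row of the product of $k$ consecutive steps, followed backward from any given step. The accumulated noise is governed by a bound $V\ge1$ on the sums $\sum_{k\ge0}\|p_k\|_2^2$. Note that $\|p_k\|_2^2\le\|p_k\|_\infty$.

**The line.** Take $R=K$. Then $k_j\le CK2^j$, each level contributes at most $CK$ to the sum, and the sum is at most $CK^2$. If wires of length $r$ are available, interleave $r'=\lceil\min(r,K^2)/2\rceil$ copies of the line, and average over the copies at every step. This uses wires of length $2r'-1\le r$, and divides every term with $k\ge1$ by $r'$. Hence we may take

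$$V=C(1+K^2/r).\tag{2}$$

**The plane.** Take $R=3$, so that $k_j\le C3^j$. On odd steps run the schedule along the rows. On even steps run the schedule for the idle rotation along the columns. A bundle is the product of a horizontal bundle with one fixed vertical bundle. The matrix products are tensor products, with entries at most $4^{-j}$ after $C3^j$ steps. Since $\sum_j(3/4)^j$ converges, we may take

$$V=C.\tag{3}$$

In both cases the number $N$ of devices in a bundle, and the number of steps, are at most $e^{CK}$.

### 5.2 Slow amplification

We may assume $\gamma\le1$. Put $K=\lceil\log_2(2/\gamma)\rceil$ and $a=1/8$. A bundle is clean if all its devices are at $a$, or all are at $-a$.

A *round* starts with all values in $[-a,a]$. In its first step each device receives one of the two values $x,x'$ at its site, or $\pm a$, or $a/2-(x+x')/2$, as the gate requires. The mixing schedule follows. If the round has $L'$ steps, every curve has slope $g=4^{1/L'}$. This is allowed, since $L'\ge2/\gamma$ gives $g\le2^\gamma\le1+\gamma$. The curves are cut off at $\pm1$, except in the last step, where they are cut off at $\pm a$.

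Without the cutoffs, each value would be a deterministic term of size at most $6a$, plus a centered Gaussian $Z$ of variance at most $16\sigma^2V$. Call the round *quiet* for a bundle if $|Z|\le a/4$ for all its devices at all steps. This fails with probability at most

$$2NL'\exp\big(-2^{-15}/(\sigma^2V)\big).\tag{4}$$

In a quiet round nothing saturates before the last step. Each final value is $4y+Z$ cut off at $\pm a$, where $y$ is the mean input of the first step. Clean operands give a $y$ of the right sign with $|y|\ge a/2$, so the result is clean and correct.

An instruction is one such round followed by $s+2$ idle rounds, which remove ambiguous values. Suppose all these rounds are quiet. Let $M_i$ be the mean of the bundle after $i$ idle rounds, and let $\bar Z_i$ be the mean of its final $Z$ in idle round $i$.

- If $|M_i|\le3a/16$, nothing is cut off in the next round, and $M_{i+1}=4M_i+\bar Z_{i+1}$.
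- Otherwise, after the next round all values have one sign and size at least $a/2$. One round later the bundle is clean, and it stays clean.

A dirty result therefore requires

$$\Big|4^sM_0+\sum_{i=1}^s4^{s-i}\bar Z_i\Big|\le a.$$

The $\bar Z_i$ are independent Gaussians, independent of $M_0$, with variance at least $\sigma^2/N$. So this event has probability at most $4^{-s}\sqrt N/\sigma$. Choose $s=O(K+\ln(1/(\sigma\delta)))$ to make that at most $\delta/2$.

It remains to sum (4) over the $s+3$ rounds. With $x=1/(\sigma^2V)\ge1$, we have $\ln(1/\sigma)\le x+CK$. The sum is then at most a constant depending on $\delta$ times $x\exp(CK-2^{-15}x)$. This is below $\delta/2$ provided

$$\sigma^2VK\le c_1,\tag{5}$$

for a small constant $c_1=c_1(\delta)$. Properties (b) and (c) follow. Property (a) holds because the schedule never mixes bundles.

By (3), condition (5) holds in the plane when $K\le c/\sigma^2$. By (2), it holds on the line when $K\le c\Phi$. With Lemma 1, this proves the constructive halves of Theorems 2 and 3.

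## 6 The line

The factor $K^2$ in (2) could be a defect of my schedule. I will show that it is not, and that nonlinear curves cannot get around it. Noise must pile up somewhere. Where it does, the signal occasionally reaches a rail, and each such event costs gain. A similar competition controls Gaussian interfaces between walls [15].

### 6.1 Collisions

Consider a Markov chain $W_t$ on $\mathbb Z$, with time dependent transition probabilities and steps of size at most $r$. For a space-time point $z$, let $p^z_k$ be the law of the position $k$ steps after $z$.

Benjamini, Pemantle and Peres [16] and Häggström and Mossel [17] constructed walks that are far less predictable than diffusion. Hoffman [18] proved that the latter construction is optimal. The next lemma is in the spirit of his theorem. What I need, however, is a single point, likely to be visited, from which the predictability summed over all scales is large.

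**Lemma 3.** *Let $K\ge4$ be an integer and $T=K8^K$. With probability at least $3/4$, the chain visits before time $T$ a point $z$ with*

$$V(z):=\sum_{k<T}\|p_k^z\|_2^2\ge cK^2/r,$$

*where $c>0$ is absolute.*

*Proof.* The idea is that at each scale we can either pass to a subinterval on which the chain moves faster, or collect collisions. The speed can only rise by $2r$ in all.

Set $\beta=8r/K$, $\alpha=10^9\beta^2$, and $\ell_j=K8^j$. Write $z_t=(W_t,t)$ and $v_j(z)=\sum_{k<\ell_j}\|p_k^z\|_2^2$. For a time interval $I=[t_1,t_2)$, define

$$s(I)=\frac{W_{t_2}-W_{t_1}}{t_2-t_1},\qquad M_j(I)=\max_{t\in I}\big(W_{t+1}-W_t+\alpha v_j(z_t)\big),$$

$$\delta_j(I)=\max\big(0,\ s(I)+j\beta-M_j(I)\big).$$

I will prove by induction on $j$ that, conditionally on the past up to the start of $I$,

$$E\,\delta_j(I)^2\le\beta^2\qquad\text{whenever }|I|\ge\ell_j.\tag{6}$$

For $j=0$ we have $\delta_0=0$. If $I$ is cut into pieces $I_i$ of relative lengths $\omega_i$, then $\delta_j(I)\le\sum\omega_i\delta_j(I_i)$, because a maximum is at least an average. By convexity, it is enough to prove (6) at level $j+1$ for $I=[0,L)$, with $8n\le L<16n$ and $n=\ell_j$.

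*The size of the deficit.* Cut $I$ into pieces with lengths in $[n,2n)$, so that $\omega_i\le1/4$. Then

$$\delta_{j+1}(I)\le\beta+\sum\omega_i\delta_j(I_i)\le2\beta+Q,$$

where $Q$ is the weighted sum of the $\delta_j(I_i)$ minus their conditional means at the starts of their pieces. The terms of $Q$ are orthogonal, so $EQ^2\le\beta^2/4$. Hence

$$E\,\delta_{j+1}(I)^2\le8\beta^2\,P(\delta_{j+1}(I)>0)+\beta^2/2.$$

It remains to show that this probability is at most $1/16$.

*The probability of a deficit.* Pick an integer $k$ uniformly in $[4n,6n)$, independently of the chain. Cut $I$ into the four pieces

$$I_1=[0,n),\quad I_2=[n,2n),\quad[2n,k),\quad[k,L).$$

By (6), all four have $\delta_j\le12\beta$, except with probability $1/36$. Assume that they do. If one of them has slope above $s(I)+13\beta$, then $\delta_{j+1}(I)=0$.

Otherwise all four slopes lie between $s(I)-195\beta$ and $s(I)+13\beta$, since each piece has relative length at least $1/16$. In particular the event

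$$\mathcal E=\big\{\,|W_k-W_0-k\,s(I_1)|\le1248\beta n\,\big\}$$

occurs. Let $\pi_t$ be the conditional probability of $\mathcal E$ given the chain up to time $t$. Stopping at the first $t\in I_2$ with $\pi_t\le1/32$ shows that such a $t$ exists together with $\mathcal E$ with probability at most $1/32$.

So assume also that $\pi_t>1/32$ for every $t\in I_2$. At time $t$ the slope $s(I_1)$ is known. For each of the $2n$ values of $k$, the event $\mathcal E$ then confines $W_k$ to a known set of at most $2500\beta n$ sites. Here I used $\beta n\ge1$. Also $n\le k-t<8n$. By the Cauchy–Schwarz inequality,

$$v_{j+1}(z_t)-v_j(z_t)\ge\frac{(2n/32)^2}{2n\cdot2500\beta n}\ge\frac{208\beta}{\alpha}.$$

Therefore

$$M_{j+1}(I)\ge M_j(I_2)+208\beta\ge s(I)-195\beta+j\beta-12\beta+208\beta,$$

and again $\delta_{j+1}(I)=0$. Since $1/36+1/32<1/16$, this proves (6).

Apply (6) with $j=K$ to $[0,T)$. With probability at least $3/4$ the deficit is at most $2\beta$, and then $M_K\ge-r+(K-2)\beta\ge3r$. Some visited point thus has $\alpha V(z)\ge2r$. ∎

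### 6.2 Folds

Return to a network on the line, and call a device at a given time a *node*. From node $z$, a backward walk steps to node $u$ of the previous time with probability $|w_{zu}|$. Any remaining probability is assigned to staying at the same device. Write $p^z(u)$ for the probability that the walk from $z$ visits $u$. Lemma 3 applies to this walk.

Fix all outputs up to a time $t_0$, and consider the next $2T$ steps. Expectations are conditional on these outputs. Assume $G\ge1$ and $G^{2T}\le2$. Define the relative slope at a node, and its conditional mean, by

$$\kappa_u=\varphi_u'(m_u+\sigma\xi_u)/G,\qquad\bar\kappa_u=E[\kappa_u\mid m_u,X_u].$$

The derivative exists almost surely, because the noise has a density. A folded curve can have full slope everywhere. The next lemma says that it still loses gain unless the sign of the slope is almost certain.

**Lemma 4.** $\ 1-|E\kappa_u|\le36\,T\,E(1-|\bar\kappa_u|)$.

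*Proof.* First fix $m_u=m$. Put $g(\xi)=\varphi_u(m+\sigma\xi)/(G\sigma)$, so that $g'=\kappa_u$. Let $\mu(m)=Eg'$ and $e(m)=1-E|\bar\kappa_u|$.

Choose a 1-Lipschitz $\psi$ whose derivative is the sign of $\bar\kappa_u$, regarded as a function of the value of $g$. Gaussian integration by parts gives $E[\xi\,\psi(g)]=E[\psi'(g)g']=1-e$. Hence

$$\mathrm{Var}\,g\ge\mathrm{Var}\,\psi(g)\ge(1-e)^2.$$

Expand $g$ in normalized Hermite polynomials, with coefficients $a_k$. Then $a_1=\mu$, and

$$1\ge E(g')^2=\sum_k ka_k^2\ge2\,\mathrm{Var}\,g-\mu^2.$$

It follows that $1-\mu^2\le4e$.

Now let $m_u$ vary. We have $\mu'(m)=E[\xi g']/\sigma$, so $(\mu')^2\le(1-\mu^2)/\sigma^2$. As a function of the earlier noise in the window, $m_u$ has squared gradient at most $2T\sigma^2G^{4T}\le8T\sigma^2$. The Gaussian Poincaré inequality gives $\mathrm{Var}\,\mu(m_u)\le8T\,E(1-\mu^2)$. Finally,

$$1-|E\kappa_u|\le1-(E\mu)^2=E(1-\mu^2)+\mathrm{Var}\,\mu\le36\,T\,Ee.\qquad∎$$

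### 6.3 Loss of gain

Let $u$ lie at depth $k$ below $z$, that is, $k$ steps earlier. For each path from $z$ to $u$, multiply the weights of its edges and the $\kappa$ of its $k+1$ nodes. Call the sum over paths $H(z,u)$. The chain rule gives

$$\partial X_z/\partial\xi_u=\sigma G^{k+1}H(z,u).$$

Define $\bar H$ in the same way with $\bar\kappa$. Both $|H|$ and $|\bar H|$ are at most $p^z(u)$. The surviving fraction of the gain,

$$S_k(z)=\sum_{u\text{ at depth }k}|\bar H(z,u)|,$$

lies in $[0,1]$ and does not increase with $k$.

**Lemma 5.** *For a node $z$ in the second half of the window,*

$$q:=E\big[1-S_{T-1}(z)\big]\ge\frac{1}{600\,T^4}\exp\Big(-\frac{16}{\sigma^2V(z)}\Big).$$

*Proof.* Write $p=p^z$ and $V=V(z)\ge1$. Only nodes of depth less than $T$ will appear.

Since $|\bar H(z,u)|\le p(u)|\bar\kappa_u|$, the sum of $p(u)\,E(1-|\bar\kappa_u|)$ over one depth is at most $q$. Let $\varepsilon_u=\pm1$ be the sign of $E\kappa_u$. Then

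$$E|\kappa_u-\varepsilon_u|=E|\bar\kappa_u-\varepsilon_u|=1-|E\kappa_u|.$$

Let $H_0$ be the deterministic path sum made with the $\varepsilon_u$. Replace the factors along each path one at a time and use Lemma 4. At each depth this gives

$$E\sum_u|H-H_0|\le36T^2q,\qquad E\sum_u|\bar H-H_0|\le36T^2q.$$

Let $\theta_u=\pm1$ be the sign of $H_0(z,u)$. Then

$$p-\theta H\le(p-|\bar H|)+|\bar H-H_0|+|H-H_0|.$$

Summing over all depths, the quantity $\Delta=\sum_u\big(p(u)-\theta_uH(z,u)\big)$ satisfies

$$0\le\Delta\le2T,\qquad E\Delta\le73T^3q.\tag{7}$$

Now push the noise toward a rail. For $u$ at depth $k$, put $h_u=\theta_u\,p(u)\,G^{-k-1}$, so that $\|h\|_2^2\le V$. The derivative of $X_z$ in the direction $h$ is

$$\sigma\sum_up(u)\,\theta_uH(z,u)\ge\sigma(V-\Delta).$$

Integrate it from $\xi$ to $\xi+\ell h$, with $\ell=4/(\sigma V)$. Since $X_z$ can change by at most 2,

$$2\ge4-\sigma\int_0^\ell E\Delta(\xi+sh)\,ds.$$

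So for some $s\le\ell$ we have $E\Delta(\xi+sh)\ge V/2\ge1/2$. The density of the shifted noise, relative to the original noise, has second moment $\exp(s^2\|h\|_2^2)\le\exp(16/(\sigma^2V))$. The Cauchy–Schwarz inequality and (7) give

$$\tfrac14\le E\Delta^2\;e^{16/(\sigma^2V)}\le146\,T^4q\;e^{16/(\sigma^2V)}.\qquad∎$$

### 6.4 Forgetting on the line

Let $\sigma\le1$. Choose $K=\max\big(4,\lceil(r/\sigma^2)^{1/3}\rceil\big)$ and $T=K8^K$. Let $z_0$ be any node at the end of a window.

The walk from $z_0$ can reach at most $rT^2$ nodes at depths less than $T$. By Lemma 3, one of them, $z$, has

$$V(z)\ge cK^2/r,\qquad p^{z_0}(z)\ge1/(2rT^2).$$

Splitting the paths at the depth of $z$ gives

$$1-S_{2T-1}(z_0)\ge p^{z_0}(z)\,\big(1-S_{T-1}(z)\big).$$

Our choice of $K$ makes $1/(\sigma^2V(z))\le CK$ and $r\le K^3$. Lemma 5 therefore gives

$$E\,S_{2T-1}(z_0)\le1-q_0,\qquad q_0=e^{-CK},\tag{8}$$

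whatever the outputs before the window. Suppose that $\gamma\le q_0/(8T)$. This also ensures the assumption $G^{2T}\le2$.

Join two initial states by a straight segment. Let $D_u$ be the derivative of $X_u$ along the segment, with the noise held fixed, and let $\bar D_u$ be its conditional mean given all outputs. Given all outputs, the noise variables of different nodes are independent, and the law of $\xi_u$ depends only on $m_u$ and $X_u$. Hence

$$\bar D_z=G\,\bar\kappa_z\sum_uw_{zu}\bar D_u,$$

and $\bar D_z$ depends only on the outputs up to the time of $z$.

Iterate this over a window. With $i$ running over the nodes at time $t_0$,

$$|\bar D_{z_0}|\le G^{2T}\sum_i a_i|\bar D_i|,\qquad 0\le a_i\le p^{z_0}(i),\qquad\sum_i a_i\le S_{2T-1}(z_0).$$

By the Cauchy–Schwarz inequality,

$$\bar D_{z_0}^2\le G^{4T}\,S_{2T-1}(z_0)\sum_ip^{z_0}(i)\,\bar D_i^2.$$

Use (8) and then average over the outputs before the window. In each window $\sup_uE\bar D_u^2$ is multiplied by at most $G^{4T}(1-q_0)\le e^{-q_0/2}$. Inside a window it grows by at most a factor of 4. It starts at no more than 4, so it decays exponentially.

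Finally take any function of $X_S(t)$ with values in $[0,1]$. Averaged over the noise of step $t$, it is a smooth function of the inputs $m_v$, $v\in S$, with partial derivatives at most $1/\sigma$. These inputs are functions of the outputs, so $D$ may be replaced by $\bar D$ in the derivative of the expectation. Along the segment that derivative is at most

$$\frac{|S|}{\sigma}\sup_uE|\bar D_u|,$$

with $u$ ranging over the nodes at time $t-1$. Integrating along the segment shows that the network forgets.

When $r\le\sigma^{-4}$, we have $q_0/(8T)\ge e^{-C\Phi}$. Larger $r$ was treated in section 4.1. This completes the proof of Theorem 3.

## 7 Conclusions

Low gain and short wires do not rule out a general purpose computer. In the plane, a gain of $1+\gamma$ tolerates a noise variance of order $1/\ln(1/\gamma)$, and long wires can improve only the constant. On a nearest neighbor line the tolerable variance is of order $1/\ln^3(1/\gamma)$. A line catches up with the plane when its wires reach a length of order $\sigma^{-4}$, and not before. So the concern about wires raised in [2] is justified in one dimension, where it now has a sharp form.

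The constructions have costs. Without long wires, the size of a cell and the length of a cycle are polynomial in $1/\gamma$ and $\ln(1/\sigma)$, although they do not depend on the computation. The constants are poor, and I have not found the best constants in the exponents of Theorems 2 and 3.

I have also assumed an ideal clock, exact weights, and independent Gaussian noise. The impossibility results already cover constant weights and fixed manufacturing variations, within the same bound on gain. Whether the nearest neighbor constructions can be matched under those conditions remains open.
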